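\documentclass[12pt]{amsart}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}


\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Artin-Schreier-Witt lifts by Cramer's rule]{Artin-Schreier-Witt lifts with prescribed ramification\\ by Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11S15, 12F15, 12J20}
\keywords{Artin-Schreier-Witt extensions, imperfect residue fields, ferocious ramification, Moore determinant.}

\begin{abstract}
Let $K$ be a discretely valued field of characteristic $p>0$. Srimathy proved that $K$ has cyclic extensions of degree $p^n$ whose layers are wild or ferocious in any pattern prescribed by a \emph{gene}. In particular, every finite purely inseparable modular extension of the residue field has a cyclic lift. We give a short, self-contained proof. The elements that exhibit the ramification are $K$-linear combinations of the Artin-Schreier generators, and Cramer's rule produces them. The same argument gives a closed formula for a Witt vector that defines the extension.
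\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be a discretely valued field whose residue field $k$ has characteristic $p>0$, and let $l/k$ be finite and purely inseparable. The cyclic lifting problem asks for a cyclic extension of $K$ with residue field $l$. If $K$ has characteristic zero there may be none, because the work of Miki \cite{miki} and Hyodo \cite{hyodo} bounds the inseparable residue degree of a cyclic extension in terms of the absolute ramification of $K$. In characteristic $p$, Srimathy constructed lifts first for $l/k$ of exponent one \cite[Theorem 4.1]{sri1}, and then for every \emph{modular} $l/k$, that is, for every tensor product of simple extensions.

\begin{thm}[{\cite[Theorem 1.1]{sri}}]\label{thm:intro}
If $K$ has characteristic $p$, then every finite purely inseparable modular extension $l/k$ is the residue extension of an explicit cyclic extension $L/K$ of degree $[l:k]$.
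\end{thm}

Her main theorem \cite[Theorem 4.1]{sri} is more precise. It prescribes the ramification of each layer of degree $p$ by a word called a \emph{gene}, and it answers a question of Xiao and Zhukov \cite[Question 11.1.3]{xz}. The purpose of this paper is to give a simpler proof of that theorem in full generality (Theorem \ref{thm:main}).

The difficulty comes from repeated letters in the gene. Once one layer has added $\overline a^{1/p}$ to the residue field, a later layer has to add $\overline a^{1/p^2}$. But cyclicity only allows us to alter the Artin-Schreier class of that layer by elements of $K$. The proof in \cite{sri} meets this by bringing each new equation into a normal form in terms of a generator of an earlier layer. To keep this induction going, it expresses the generators as special polynomials in one another and tracks both their degrees and the powers of Frobenius in whose image their coefficients lie.

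We leave the equations as they are and estimate their roots in an algebraic closure. Two layers already show the idea. Suppose that
\[
x_j^p-x_j=a\,s_j^{p^2}+\alpha_j\qquad(j=1,2),
\]
where $a\in K$ is a unit, $s_j\in K$, $1<|s_1|<|s_2|$, and $\alpha_j$ is small compared with $s_j^p$. Then
\[
x_j=s_j\,a^{1/p^2}+s_j^p\,a^{1/p}+(\text{an error smaller than }s_j).
\]
These are two linear equations for $a^{1/p^2}$ and $a^{1/p}$ with coefficients in $K$. Solving them, we find that
\[
\frac{s_2^px_1-s_1^px_2}{s_2^ps_1-s_1^ps_2}\in K(x_1,x_2)
\]
has residue $\overline a^{1/p^2}$. A letter that occurs $r$ times gives $r$ equations in $r$ unknowns, wherever its occurrences are in the word. Wild layers are treated by putting the inverse of a uniformizer in place of $a$. This one estimate (Lemma \ref{lem:key}) and a count of degrees (Proposition \ref{prop:tower}) replace the weaves, the special polynomials and the auxiliary lemmas of \cite[\S\S5--6 and Appendix B]{sri}.

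Several ingredients come from earlier work. Building the tower by adding a large multiple of $a$, or of the inverse of a uniformizer, to an element supplied by Albert's lemma \cite{albert} is the strategy of \cite{sri1,sri}. Expanding an Artin-Schreier root in successive $p$-th roots is classical; see Abhyankar \cite{abhyankar}. Equations of the above shape occur in Elder's work on Galois scaffolds \cite{elder}. The Moore-type determinant in Lemma \ref{lem:key} is the one that Elder and Keating use to construct generators of totally ramified $p$-extensions of local fields (\cite{ek1}, \cite[\S5]{ek2}). What we add is to read this determinant as an approximation to a purely inseparable element. In that form it detects residue extensions as well as ramification indices, and it can be applied to each letter separately.

The results are stated in \S\ref{sec:main} and proved in \S\S\ref{sec:approx}--\ref{sec:construct}. Appendix \ref{app}, which the proof does not need, gives a Witt vector in closed form for each gene.

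\section{Notations and Preliminaries}\label{sec:notn}

From now on $K$ is a discretely valued field of characteristic $p>0$, not necessarily complete, with valuation ring $\mathcal O_K$, uniformizer $t$ and residue field $k$. We write the valuation as an absolute value $|\cdot|$, so that $|t|<1$, and we fix an extension of it to an algebraic closure $K^{alg}$. All extensions of $K$ are taken inside $K^{alg}$. A finite extension $L$ has value group $\Gamma_L=|L^\times|$ and residue field $l$. A bar denotes the residue of an element.

We use the fundamental inequality \cite[\S3.3]{ep}: the sum of the products $[\Gamma_L:\Gamma_K][l:k]$ over all extensions of the valuation to $L$ is at most $[L:K]$. In particular,
\begin{equation}\label{eqn:fund}
[\Gamma_L:\Gamma_K]\,[l:k]\le[L:K],
\end{equation}
and in the case of equality the valuation has only one extension to $L$.

Elements $b_1,\dots,b_d\in k$ are \emph{$p$-independent} if the monomials in them with all exponents less than $p$ are linearly independent over $k^p$. It is standard that then
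\begin{equation}\label{eqn:pind}
[k(b_1^{1/p^{r_1}},\dots,b_d^{1/p^{r_d}}):k]=p^{r_1+\dots+r_d}\qquad\text{for all }r_1,\dots,r_d\ge0.
\end{equation}
Indeed, the $p^m$-th powers of those monomials lie in $k^{p^m}$ and are independent over $k^{p^{m+1}}$. Multiplying these families for $0\le m<r$ shows that the monomials with exponents less than $p^r$ are independent over $k^{p^r}$. Now take $r=\max r_j$ and extract $p^r$-th roots.

\section{Genes and $\mathcal G$-cyclic extensions}\label{sec:gene}

The following notions are those of \cite[\S3]{sri}.

\begin{defn}
Let $\mathfrak F\subset\mathcal O_K$ be a set whose elements have distinct, $p$-independent residues. A \emph{gene} of length $n$ over $K$ is a word $\mathcal G=g_1\cdots g_n$ in the letters $W$ and $F_a$, $a\in\mathfrak F$. We write $w(i)$ and $f_a(i)$ for the number of occurrences of $W$ and of $F_a$ among $g_1,\dots,g_i$.
\end{defn}

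\begin{defn}
Let $K=L_0\subset L_1\subset\dots\subset L_n$ be a tower of extensions of degree $p$, with residue fields $l_i$. The layer $L_i/L_{i-1}$ has \emph{type $W$} (wild) if $[\Gamma_{L_i}:\Gamma_{L_{i-1}}]=p$. It has \emph{type $F_a$} (ferocious) if $[l_i:l_{i-1}]=p$ and $l_i=l_{i-1}(\overline a^{1/p^r})$ for some $r\ge1$. The extension $L_n/K$ is \emph{$\mathcal G$-cyclic} if it is cyclic and $L_i/L_{i-1}$ has type $g_i$ for every $i$.
\end{defn}

To the $i$-th letter of $\mathcal G$ we attach the element
\begin{equation}\label{eqn:u}
u_i=\begin{cases}1/t&\text{if }g_i=W,\\ a&\text{if }g_i=F_a.\end{cases}
\end{equation}
Note that $1\le|u_i|\le|t|^{-1}$.

\section{Main Results}\label{sec:main}

\begin{thm}\label{thm:main}
For every gene $\mathcal G$ of length $n$ over $K$ one can explicitly construct a $\mathcal G$-cyclic extension $L/K$. Its subextension $L_i$ of degree $p^i$ satisfies
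\begin{equation}\label{eqn:inv}
[\Gamma_{L_i}:\Gamma_K]=p^{w(i)},\qquad l_i=k\bigl(\overline a^{1/p^{f_a(i)}}:a\in\mathfrak F\bigr).
\end{equation}
\end{thm}

The construction and the proof are in \S\ref{sec:construct}. As in \cite{sri}, the theorem has the following consequences.

\begin{cor}
Let $l/k$ be finite, purely inseparable and modular, and let $p^n\ge[l:k]$. Then $K$ has a cyclic extension of degree $p^n$ with residue field $l$. In particular, Theorem \ref{thm:intro} holds.
\end{cor}

\begin{proof}
Write $l=\bigotimes_{j=1}^dk(b_j^{1/p^{r_j}})$, where $b_j\in k$ and the $j$-th factor has degree $p^{r_j}>1$. The subfield $\bigotimes_jk(b_j^{1/p})$ has degree $p^d$, so the $b_j$ are $p$-independent. Lift $b_j$ to $a_j\in\mathcal O_K$. Apply Theorem \ref{thm:main} to any word of length $n$ in which each $F_{a_j}$ occurs $r_j$ times and the remaining letters are $W$.
\end{proof}

\begin{cor}
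If $k$ is imperfect, then every finite sequence of wild and ferocious layers occurs in some cyclic extension of $K$. For any $k$, there are totally ramified cyclic extensions of $K$ of every degree $p^n$.
\end{cor}

\begin{proof}
Take $\mathfrak F=\{a\}$ with $\overline a\notin k^p$ for the first assertion, and $\mathfrak F=\emptyset$ for the second.
\end{proof}

\section{Approximating purely inseparable elements}\label{sec:approx}

\begin{lemma}\label{lem:key}
Let $c_1,\dots,c_r\in K$ satisfy $1<|c_1|<\dots<|c_r|$. Let $\theta,x_1,\dots,x_r\in K^{alg}$ satisfy $|\theta|<|c_1|$ and
\[
x_j^p-x_j=(c_j\theta)^{p^r}+\alpha_j\quad\text{with }|\alpha_j|<|c_j|^p\qquad(1\le j\le r).
\]
Then some $K$-linear combination $z$ of $x_1,\dots,x_r$ satisfies $|z-\theta|<1$.
\end{lemma}

\begin{proof}
Define $e_j$ by
\begin{equation}\label{eqn:linear}
x_j=c_j\theta+c_j^p\theta^p+\dots+c_j^{p^{r-1}}\theta^{p^{r-1}}+e_j.
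\end{equation}
When we compute $x_j^p-x_j$ the sum telescopes, and we get $e_j^p-e_j=\alpha_j+c_j\theta$. The right side has absolute value less than $|c_j|^p$, since $|c_j\theta|<|c_j|^2\le|c_j|^p$. If we had $|e_j|\ge|c_j|>1$, the left side would have absolute value $|e_j|^p\ge|c_j|^p$. Hence
\begin{equation}\label{eqn:error}
|e_j|<|c_j|.
\end{equation}

We now solve (\ref{eqn:linear}) for $\theta$ by Cramer's rule. For a vector $\mathbf y=(y_1,\dots,y_r)$ put
\[
D(\mathbf y)=\det\begin{pmatrix}y_1&c_1^p&\cdots&c_1^{p^{r-1}}\\ \vdots&\vdots&&\vdots\\ y_r&c_r^p&\cdots&c_r^{p^{r-1}}\end{pmatrix}
=\sum_{\pi\in S_r}\pm\,y_{\pi(1)}c_{\pi(2)}^p\cdots c_{\pi(r)}^{p^{r-1}}.
\]
By (\ref{eqn:linear}) we have $D(\mathbf x)=\theta D(\mathbf c)+D(\mathbf e)$.

In $D(\mathbf c)$, the term with $\pi=\mathrm{id}$ is strictly larger in absolute value than all the others. Indeed, any other $\pi$ has $\pi(m)>\pi(m+1)$ for some $m$, and exchanging these two values multiplies the absolute value of the term by $|c_{\pi(m)}/c_{\pi(m+1)}|^{p^m-p^{m-1}}>1$. So $|D(\mathbf c)|$ equals the absolute value of its largest term, and in particular $D(\mathbf c)\in K^\times$. By (\ref{eqn:error}), each term of $D(\mathbf e)$ is strictly smaller than the corresponding term of $D(\mathbf c)$. Therefore $|D(\mathbf e)|<|D(\mathbf c)|$, and $z=D(\mathbf x)/D(\mathbf c)$ is as required.
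\end{proof}

\begin{prop}\label{prop:tower}
Let $\mathcal G$ be a gene of length $n$, with $u_i$ as in (\ref{eqn:u}). Let $L_0=K$ and $L_i=L_{i-1}(x_i)$ for $1\le i\le n$, where
\begin{equation}\label{eqn:tower}
x_i^p-x_i=u_is_i^{p^n}+\alpha_i,\qquad s_i\in K,\quad\alpha_i\in L_{i-1}.
\end{equation}
Assume that
\begin{equation}\label{eqn:size}
1<|s_1|<\dots<|s_n|\qquad\text{and}\qquad|\alpha_i|<|s_i|^p\ \text{ for all }i.
\end{equation}
Then for every $i$ the equalities (\ref{eqn:inv}) hold, and $L_i/L_{i-1}$ has degree $p$ and type $g_i$. Moreover, the valuation of $K$ extends uniquely to $L_n$.
\end{prop}

\begin{proof}
Fix $i$, and consider a letter that occurs exactly $r\ge1$ times among $g_1,\dots,g_i$. Let $j$ run over these $r$ positions, let $u$ be the common value of the $u_j$, and put
\[
\theta=u^{1/p^r},\qquad c_j=s_j^{p^{n-r}}\in K.
\]
Then $(c_j\theta)^{p^r}=u_js_j^{p^n}$. The $|c_j|$ increase strictly, $|\theta|<|t|^{-1}\le|c_j|$, and $|\alpha_j|<|c_j|^p$. So Lemma \ref{lem:key}, applied to these $r$ equations, gives $z\in L_i$ with $|z-\theta|<1$. If the letter is $W$, then $|\theta|>1$, and so $|z|=|\theta|=|t|^{-1/p^{w(i)}}$. If the letter is $F_a$, then $|\theta|=1$, and so $\overline z=\overline\theta=\overline a^{1/p^{f_a(i)}}$.

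Doing this for every letter, we see that $[\Gamma_{L_i}:\Gamma_K]\ge p^{w(i)}$ and that $l_i$ contains $k(\overline a^{1/p^{f_a(i)}}:a\in\mathfrak F)$. The latter field has degree $p^{i-w(i)}$ over $k$ by (\ref{eqn:pind}). Hence (\ref{eqn:fund}) gives
\[
p^i\le[\Gamma_{L_i}:\Gamma_K]\,[l_i:k]\le[L_i:K]\le p^i.
\]
Thus equality holds throughout. This proves that $[L_i:K]=p^i$, that (\ref{eqn:inv}) holds, and that the valuation extends uniquely. Comparing (\ref{eqn:inv}) for $i-1$ and $i$ shows that $L_i/L_{i-1}$ has type $g_i$.
\end{proof}

\section{Constructing $\mathcal G$-cyclic extensions}\label{sec:construct}

Proposition \ref{prop:tower} asks nothing of $\alpha_i\in L_{i-1}$ except a bound in terms of $s_i$, and we may choose $s_i$ after $\alpha_i$. So we are free to use the $\alpha_i$ to make the tower cyclic. This is done by a classical lemma, whose usual proof we include.

\begin{lemma}[Albert {\cite[Lemma 7]{albert}}]\label{lem:albert}
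Let $E/F$ be a cyclic extension of degree $p^m$, $m\ge0$, in characteristic $p$. There is $\alpha\in E$ such that $E(x)/F$ is cyclic of $p$-power degree whenever $x^p-x=c+\alpha$ with $c\in F$.
\end{lemma}

\begin{proof}
If $m=0$, take $\alpha=0$. Otherwise let $\sigma$ generate $\operatorname{Gal}(E/F)$ and choose $\beta\in E$ of trace $1$. Then $\beta^p-\beta$ has trace $0$, so by the additive form of Hilbert's Theorem 90 it equals $\sigma(\alpha)-\alpha$ for some $\alpha\in E$. If $x^p-x=c+\alpha$, then $x+\beta$ is a root of $X^p-X-\sigma(c+\alpha)$. If $x$ were in $E$, we would get $\sigma(x)-x\in\beta+\mathbb F_p$, and taking traces would give $0=1$. Hence $[E(x):E]=p$, and $\sigma$ extends to $E(x)$ by $x\mapsto x+\beta$. The $p^m$-th power of this automorphism fixes $E$ and sends $x$ to $x+1$, so the automorphism has order $p^{m+1}=[E(x):F]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
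Start with $L_0=K$ and $m_0=0$. For $i=1,\dots,n$, let $\alpha_i$ be the element that Lemma \ref{lem:albert} provides for $L_{i-1}/K$. Let $m_i$ be the least integer greater than $m_{i-1}$ with $|t^{pm_i}\alpha_i|<1$, and put
\[
L_i=L_{i-1}(x_i),\qquad x_i^p-x_i=\frac{u_i}{t^{p^nm_i}}+\alpha_i.
\]
Each $L_i/K$ is cyclic by Lemma \ref{lem:albert}. Proposition \ref{prop:tower} applies with $s_i=t^{-m_i}$, so $L=L_n$ is $\mathcal G$-cyclic and satisfies (\ref{eqn:inv}).
\end{proof}

\begin{remark}
The relative version in \cite[\S8]{sri} follows in the same way. Suppose that $K$ is an unramified or completely split cyclic extension of $p$-power degree of a discretely valued field $F$, and that $\mathcal G$ is a gene over $F$. We can take $t\in F$. The residue extension of $K/F$ is separable and so preserves $p$-independence; thus $\mathcal G$ is also a gene over $K$. In the proof above, apply Lemma \ref{lem:albert} to $L_{i-1}/F$ instead of $L_{i-1}/K$. Since $u_i/t^{p^nm_i}\in F$, the resulting $\mathcal G$-cyclic extension $L/K$ is cyclic over $F$.
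\end{remark}

\appendix

\section{A closed formula}\label{app}

Witt vectors remove all choices from the construction. We use two standard facts about Witt vectors of length $n$, with coordinates numbered from $1$ to $n$ \cite{witt}.
\begin{enumerate}
\item The $i$-th coordinate of a sum $\mathbf X+\mathbf Y$ is $X_i+Y_i+C_i$, where $C_1=0$ and $C_i$ is an integer polynomial in the $X_j,Y_j$ with $j<i$. If $X_j$ and $Y_j$ are given weight $p^{j-1}$, then every monomial of $C_i$ has weight $p^{i-1}$.
\item If $\boldsymbol\omega$ has coordinates in $K$, then the equation $(x_1^p,\dots,x_n^p)=(x_1,\dots,x_n)+\boldsymbol\omega$ has solutions over $K^{alg}$. For any solution, $K(x_1,\dots,x_n)/K$ is cyclic of degree dividing $p^n$.
\end{enumerate}

\begin{thm}
Let $\mathcal G$ be a gene of length $n$, let $u_i$ be as in (\ref{eqn:u}), and put $q=p^{n+1}$. Then the extension of $K$ defined by the Witt vector
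\[
\boldsymbol\omega=\Bigl(\frac{u_1}{t^{q}},\ \frac{u_2}{t^{q^2}},\ \dots,\ \frac{u_n}{t^{q^n}}\Bigr)
\]
is $\mathcal G$-cyclic.
\end{thm}

\begin{proof}
The extension is cyclic by (2). By (1), its generators satisfy (\ref{eqn:tower}) with $s_i=t^{-pq^{i-1}}$ and $\alpha_i=C_i(\mathbf x,\boldsymbol\omega)$. By Proposition \ref{prop:tower}, it is enough to check that $|\alpha_i|<|s_i|^p$. For $i\ge2$ we have $q^{i-1}+1<pq^{i-1}$, and so
\begin{equation}\label{eqn:growth}
|\omega_{i-1}|^p\le|t|^{-p(q^{i-1}+1)}<|s_i|^p\le|\omega_i|.
\end{equation}
We argue by induction on $i$, starting from $\alpha_1=0$. Let $i\ge2$. For $j<i$ we have $|\alpha_j|<|s_j|^p\le|\omega_j|$, so $|x_j^p-x_j|=|\omega_j|>1$ and therefore $|x_j|\le|\omega_j|$. Put $\rho=|\omega_{i-1}|^{1/p^{i-2}}$. By (\ref{eqn:growth}) we have $|\omega_j|\le\rho^{p^{j-1}}$ for all $j<i$. The statement about weights in (1) now gives $|\alpha_i|\le\rho^{p^{i-1}}=|\omega_{i-1}|^p<|s_i|^p$.
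\end{proof}

\end{document}
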